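\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bK}{\mathbb K}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fP}{\mathfrak P}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}

\title[Hamiltonian structures on spaces of initial conditions]{Hamiltonian structures on spaces of initial conditions with an integrable limit}
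\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study algebraic differential systems of arbitrary order whose spaces of initial conditions degenerate, under scaling, to a minimal fibration by abelian varieties satisfying mild conditions in codimension one. We assume neither a Lax pair nor a Poisson structure. We show that such a system preserves a canonical algebraic Poisson structure. If the spaces of initial conditions are rationally connected and the system has no factor of lower order, then its order is even and it is Hamiltonian.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a smooth connected affine variety over $\C$. By a \textit{differential system of order $n$} we mean a smooth morphism $U\to T$ with connected $n$-dimensional fibers, together with an integrable algebraic splitting $D$ of its tangent map. The fibers $U_t$ are the spaces of initial conditions. A \textit{factor} of the system is a $D$-stable field $\C(T)\subset K\subset\C(U)$ whose transcendence degree over $\C(T)$ lies strictly between $0$ and $n$. A system with a factor is solved by integrating two systems of lower order in succession.

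The main examples are Okamoto's spaces for the Painlev\'e equations \cite{Ok} and the moduli spaces of parabolic connections with their isomonodromic flows \cite{IIS}, \cite{In}. All of them are Hamiltonian. For isomonodromic deformations this was shown, in various settings, by Iwasaki \cite{Iw}, Boalch \cite{Bo}, Krichever \cite{Kr} and Hurtubise \cite{Hu}. Komyo \cite{Ko} gave an algebraic treatment on the full moduli space of parabolic connections. In these works the symplectic form comes from the underlying linear problem. Approaches without a linear problem, such as the Okamoto--Painlev\'e pairs of Saito--Takebe--Terajima \cite{STT} in order two and Chiba's weights \cite{Ch}, start from a given symplectic form or Hamiltonian.

This leaves open whether an equation of Painlev\'e type has to be Hamiltonian, and whether there can be new ones of odd order. We answer both questions, in every order, for systems that become algebraically integrable in a scaling limit. The notion of integrability that we use involves no Poisson bracket.

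\begin{Def}\label{def:adm}
Let $\pi\colon X\to B$ be a projective surjective morphism with connected fibers from a smooth variety to a normal variety. Suppose that its general fiber is an abelian variety of dimension $g\ge1$. We call $\pi$ an \textit{admissible abelian fibration} if
\begin{itemize}
\item[(A1)] $K_X$ is trivial locally over $B$,
\item[(A2)] no divisor of $X$ is mapped into a subset of codimension $\ge2$, and
\item[(A3)] over the complement of a subset of codimension $\ge 2$ in $B$, the sections of $\pi_*\Theta_{X/B}$ span a space of dimension $\ge g-1$ at every point of $X$.
\end{itemize}
\end{Def}

No relation between $g$ and $\dim B$ is imposed. Condition (A3) is the codimension one part of Ng\^o's $\delta$-regularity (see \cite{Ng}, \cite{Ki}), and it is empty for $g=1$. A flat projective Lagrangian fibration is admissible. Indeed, its Hamiltonian vector fields span a space of dimension $\rank d\pi$, so (A3) follows from Sard's theorem.

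\begin{Def}\label{def:lim}
An \textit{integrable limit} of $U\to T$ is a quasi-projective variety $\cX$, a smooth morphism $\cX\to T\times\Spec\C[\hbar]$ with connected fibers, and a $\Gm$-action over $T$ giving $\hbar$ weight one, such that
\begin{itemize}
\item[(1)] $U=\{\hbar=1\}$,
\item[(2)] $\lim_{\lambda\to0}\lambda x$ exists for all $x\in\cX$, and the fixed locus is proper over $T$, and
\item[(3)] for $X=\{\hbar=0\}$, the map $\pi\colon X\to B=\Spec H^0(X,\cO_X)$ is an admissible abelian fibration.
\end{itemize}
\end{Def}

The model is Simpson's degeneration of connections to Higgs bundles \cite{Si}, for which $\pi$ is the Hitchin map. Another example is the scaling $\hbar^2y''=6y^2+\hbar^4t$ of the first Painlev\'e equation. The definition puts no condition on $D$.

\begin{Thm}\label{main}
Let $(U\to T,D)$ be a differential system of order $n$ with an integrable limit $\cX$, and let $L$ be an ample line bundle on $\cX$.
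\begin{itemize}
\item[(1)] The pair $(\cX,L)$ determines an algebraic Poisson structure $\Pi$ on the fibers of $U\to T$. It is preserved by every algebraic vector field on $U$, and in particular by $D$.
\item[(2)] Assume that the general $U_t$ is rationally connected and that the system has no factor. Then $n=2g$, and $\Pi$ is everywhere nondegenerate. There is a closed algebraic $2$-form $\omega$ on $U$ which is symplectic on the fibers and whose kernel is the image of $D$. In particular the system is Hamiltonian.
\end{itemize}
\end{Thm}

Thus a system of odd order with rationally connected fibers and an integrable limit always has a factor. Part (1) rests on the following statement about deformations, which needs no $\Gm$-action.

\begin{Thm}\label{formal}
Let $\pi\colon X\to B$ be an admissible abelian fibration. Let $\fX$ be an algebraic formal deformation of $X$ over $\C[[\hbar]]$, and let $L$ be a line bundle on $\fX$ which is $\pi$-ample on $X$. Then $\fX$ carries a canonical Poisson structure $\Pi$. It vanishes if and only if the fibration deforms, that is, if and only if $\pi_*\cO_\fX\to\cO_B$ is surjective.
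\end{Thm}

Koll\'ar \cite{K2} and Bakker et al.\ \cite{B+} proved that fibrations on $K$-torsion projective manifolds deform when $H^2(X,\cO_X)=0$. In Theorem \ref{formal} the obstruction, to all orders, is a Poisson structure on the deformed variety. Hitchin \cite{Hi} goes in the opposite direction, from a Poisson structure and a $(1,1)$-class to a deformation. The cubic condition of Donagi--Markman \cite{DM} decides when a given abelian fibration is Lagrangian, whereas $U_t$ in general contains no abelian variety.

The construction is as follows. The compact torus of translations of the fibers of $\pi$ acts on every formal deformation, even when the fibers themselves disappear. The bivector $\Pi$ is the inverse of the polarization, written in the generators of this action. That such actions preserve all invariant tensors is a principle familiar from Zung's work on non-Hamiltonian integrability \cite{Zu}. The two main difficulties are to extend $\Pi$ over the singular fibers, where the generators have monodromy, and to prove that it is nondegenerate.

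Section \ref{S:pre} collects the tools. In Section \ref{S:Poisson} we construct $\Pi$ and prove Theorem \ref{formal}. In Section \ref{S:nondeg} we algebraize $\Pi$ and compute its rank. In Section \ref{S:Ham} we prove Theorem \ref{main} and derive the Hamiltonian description.

\section{Preliminaries}\label{S:pre}

\subsection{Formal deformations and torus actions}

A formal deformation $\fX$ of a complex manifold $X$ is a sheaf of $\C[[\hbar]]$-algebras which is locally isomorphic to $\cO_X[[\hbar]]$ and has reduction $\cO_X$. Equivalently, it is given by a Maurer--Cartan element $\kappa=\sum_{k\ge1}\hbar^k\kappa_k$, with $\kappa_k\in A^{0,1}(\Theta_X)$, up to gauge equivalence. Tensors on $\fX$, and later on $\cX$, are relative to $\hbar$. We write $X_V$ and $\fX_V$ for the restrictions over an open set $V\subset B$.

We will often use the following \textit{averaging argument}. Let $s$ be an automorphism of finite order $N$. Let $\sigma$ be a section, a morphism or a subbundle, and suppose that $s^*\sigma$ and $\sigma$ first differ by a term $\hbar^ku$ with $u\ne0$. If $u$ is $s$-invariant, then $(s^N)^*\sigma$ and $\sigma$ differ by $N\hbar^ku$, which is absurd. So $s^*\sigma=\sigma$ whenever all possible $u$ are invariant. If this applies to all elements of finite order in a compact torus, then by continuity $\sigma$ is invariant under the torus.

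\begin{Lem}\label{lift}
Let $V$ be Stein, and let a compact torus $\bT$ act on $X_V$ by holomorphic automorphisms over $V$. If $\bT$ acts trivially on $H^1(X_V,\Theta_X)$, then the action lifts to $\fX_V$. If it acts trivially on $H^0(X_V,\Theta_X)$, then there is at most one lift.
\end{Lem}

\begin{proof}
Suppose that $\kappa$ is invariant modulo $\hbar^k$. By the Maurer--Cartan equation, $\bar\partial\kappa_k$ is invariant. Hence the difference between $\kappa_k$ and its average is $\bar\partial$-closed. Its class is invariant and has average zero. Since $X_V$ is holomorphically convex, $H^1(X_V,\Theta_X)$ is Hausdorff, and the class vanishes. A gauge transformation of order $\hbar^k$ now makes $\kappa$ invariant modulo $\hbar^{k+1}$.

If two lifts of an element of order $N$ first differ by $\hbar^ku$, then $u$ is an invariant vector field, and their $N$-th powers differ by $N\hbar^ku$. This gives uniqueness.
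\end{proof}

\subsection{Weights of cohomology groups}

We say that a function has weight $m$ if $f(\lambda x)=\lambda^mf(x)$. The next lemma is the local cohomology argument of Teleman \cite{Te}.

\begin{Lem}\label{weights}
Let $M$ be a smooth quasi-projective $\Gm$-variety in which all limits $\lambda\to0$ exist, and let $F$ be an equivariant vector bundle. Then all weights of $H^i(M,F)$ are at least the least weight of $F$ along the fixed locus.
\end{Lem}

\begin{proof}
By Bia\l ynicki-Birula \cite{BB}, $M$ is filtered by open sets whose successive differences $S$ are affine space bundles over fixed components. Functions on $S$ have weights $\ge0$, and sections of the normal bundle $N$ have weights $>0$. The local cohomology of $F$ along $S$ is filtered by subquotients of the groups $H^j(S,F\otimes\mathrm{Sym}^lN\otimes\det N)$, which satisfy the bound.
\end{proof}

For an integrable limit, the sequence $0\to F\xrightarrow{\hbar^k}F\to F/\hbar^kF\to0$ therefore gives, in each weight $m$,
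\begin{equation}\label{eq:alg}
H^0(\cX,F)_m\cong H^0(\cX,F/\hbar^kF)_m\qquad(k\gg0).
\end{equation}

\subsection{Foliations with positive slope}\label{SS:CP}

Let $M$ be a normal $\Q$-factorial projective variety, and let $\alpha$ be a movable curve class. We use three facts from \cite{GKP}. The $\alpha$-degrees of the subsheaves of a torsion-free sheaf are bounded above. Harder--Narasimhan filtrations exist. The slopes $\mu_{\alpha,\max}$ and $\mu_{\alpha,\min}$ are additive under reflexive tensor products.

We also use the theorem of Bogomolov--McQuillan \cite{BM} and Campana--P\u aun \cite[Theorem 1.1]{CP}: \textit{a foliation $\cH\subset\Theta_M$ with $\mu_{\alpha,\min}(\cH)>0$ has algebraic leaves.} It is stated in \cite{CP} for smooth $M$. Our $\alpha$ will be a product of ample classes. Its pull-back to a resolution is movable and has degree zero on the exceptional divisors, so the smooth case suffices.

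\section{The canonical Poisson structure}\label{S:Poisson}

In this section $\pi$, $\fX$ and $L$ are as in Theorem \ref{formal}, and $d=\dim B$. Let $B^\circ\subset B$ be a smooth Zariski open subset over which $\pi$ is smooth with abelian fibers.

\subsection{Construction over the smooth fibers}

Let $V\subset B^\circ$ be a small ball. Put $\Gamma=H_1(X_V,\Z)$ and $\bT=\Gamma_\R/\Gamma$. The torus $\bT$ acts on $X_V$ by holomorphic translations, simply transitively on each fiber. The class $c_1(L)$ gives a nondegenerate alternating form $\varepsilon$ on $\Gamma$.

We call an equivariant bundle on $X_V$ \textit{elementary} if it is a successive extension of bundles pulled back from $V$. All tensor bundles are elementary. Translations act trivially on $R^i\pi_*\cO_X$, and $\bT$ is compact. Hence $\bT$ acts trivially on the cohomology of every elementary bundle.

By Lemma \ref{lift}, the action lifts uniquely to $\fX_V$. By the averaging argument,
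\begin{equation}\label{eq:inv}
\text{every holomorphic tensor field on $\fX_V$ is $\bT$-invariant.}
\end{equation}
Let $\xi_\gamma$ be the holomorphic vector field on $\fX_V$ which generates the circle $\gamma\in\Gamma$. These fields commute.

\begin{Def}
Let $\gamma_1,\dots,\gamma_{2g}$ be a basis of $\Gamma_\Q$, and let $(\varepsilon^{ij})$ be the inverse of the matrix of $\varepsilon$. We put
\[
\Pi=\sum_{i<j}\varepsilon^{ij}\,\xi_{\gamma_i}\wedge\xi_{\gamma_j}.
\]
\end{Def}

This does not depend on the basis, so it defines a bivector on $\fX_{B^\circ}$. It is Poisson because the $\xi_\gamma$ commute. The kernel of the map from $\Gamma_\C$ to the Lie algebra of a fiber is Lagrangian, by the Riemann bilinear relations. Hence $\Pi\equiv0\pmod\hbar$.

\subsection{The rank of $\Pi$}

Let $\bK$ be the field of formal meromorphic functions on $\fX_V$. Locally these are Laurent series in $\hbar$ with meromorphic coefficients. We extend $\gamma\mapsto\xi_\gamma$ to a $\bK$-linear map $\xi$ on $\Gamma_\bK$, with kernel $W$. Modulo $\hbar$ the $\xi_\gamma$ span the vertical tangent bundle. So we may write
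\[
\rank\xi=g+r,\qquad \dim W=g-r,\qquad r\ge0.
\]

\begin{Lem}\label{rank}
\begin{itemize}
\item[(1)] The space $W$ is isotropic. The bivector $\Pi$ has rank $2r$ and image $\xi(W^\perp)$.
\item[(2)] After $V$ is replaced by a smaller ball, the saturation $\cE$ of the span of the $\xi_\gamma$ is a subbundle. Its reduction $\cE_0$ is the inverse image of a regular foliation $\cG$ of rank $r$ on $V$. There are functions $c_1,\dots,c_{d-r}$ on $\fX_V$ which are killed by $\cE$ and reduce to coordinates on the leaf space $V/\cG$.
\end{itemize}
\end{Lem}

\begin{proof}
(1) We use an invariant $\kappa$, so that $\bT$ acts on the underlying smooth manifold in the standard way. Glue local holomorphic connections on $L$ by a partition of unity, and average the curvature. This gives an invariant closed formal smooth $2$-form $\varpi$ which represents $c_1(L)$ and has no $(0,2)$-part. The real generators of the action satisfy $\varpi(\xi^\R_\gamma,\xi^\R_{\gamma'})=\varepsilon(\gamma,\gamma')$.

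For $w\in W$, the vector $\xi^\R_w$ has type $(0,1)$. So $\theta_w=\varpi(\xi^\R_w,\cdot)$ has type $(1,0)$, and
\begin{equation}\label{eq:theta}
\theta_w(\xi_\gamma)=\varepsilon(w,\gamma).
\end{equation}
Taking $\gamma\in W$ shows that $W$ is isotropic. The other assertions follow, since $\Pi$ is the image of $\varepsilon^{-1}$ in $\bigwedge^2(\Gamma_\bK/W)$.

(2) Take a nonzero product of $g+r$ of the $\xi_\gamma$, and divide it by the largest possible power of $\hbar$. Its reduction is invariant, so it vanishes nowhere over a smaller ball. Thus $\cE$ is an involutive subbundle. Its reduction is invariant and contains the vertical bundle, which gives $\cG$. The formal Frobenius theorem gives the $c_i$ near a point of $X_V$. They are killed by the $\xi_\gamma$, so they extend by $\bT$-invariance to a neighborhood of the fiber.
\end{proof}

\subsection{The universal vector extension}\label{SS:P}

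Let $V\subset B$ be a smooth Stein open set with coordinates $z_1,\dots,z_d$. Assume that
\begin{equation}\label{eq:free}
R^1\pi_*\cO_X\text{ is free on $V$, and }\textstyle\bigwedge^\bullet R^1\pi_*\cO_X\cong R^\bullet\pi_*\cO_X.
\end{equation}
Let $P\to X_V$ be the $\mathbb G_a^g$-torsor defined by a basis of $R^1\pi_*\cO_X$. Let $\cS$ be the sheaf on $X_V$ of functions on $P$ which are polynomial along the fibers. For the filtration of $\cS$ by degree, the first page of the spectral sequence for $R^\bullet\pi_*\cS$ is the Koszul complex of $R^1\pi_*\cO_X$. Hence
\begin{equation}\label{eq:acyc}
\pi_*\cS=\cO_V,\qquad R^i\pi_*\cS=0\quad(i>0).
\end{equation}

We regard $P$ as the ringed space $(X_V,\cS)$. By \eqref{eq:acyc} we can construct the following order by order.
\begin{itemize}
\item A formal deformation $\fP$ of $P$ with a morphism $p\colon\fP\to\fX_V$ which is locally a projection $\fX\times\mathbb A^g\to\fX$. The obstructions lie in $H^2(\cS)^{\oplus g}=0$.
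\item Functions $F=(F_1,\dots,F_d)$ on $\fP$ which lift $z_1,\dots,z_d$. The obstructions lie in $H^1(\cS)=0$.
\end{itemize}

Over $V^\circ=V\cap B^\circ$, the space $P$ is a torsor under the universal vector extension of the abelian scheme of translations. Analytically this group is $\Gamma_\C/\Gamma$ (see \cite{MM}). So $\bT$ acts on $P$ locally over $V^\circ$, and its generators $\tilde\xi_{\gamma_i}$ form a frame of $\Theta_{P/V}$. If $V^\circ$ is Stein, then \eqref{eq:acyc} gives $H^1(\Theta_{P/V})=0$ over $V^\circ$. Therefore
\begin{equation}\label{eq:triv}
(\fP,F)|_{V^\circ}\cong(P[[\hbar]],z)|_{V^\circ}.
\end{equation}
We transport the action to $\fP$ by \eqref{eq:triv}. By \eqref{eq:acyc}, the torus acts trivially on the sections of the pull-back of $\Theta_X$ to $P$. So $p$ is equivariant, by the averaging argument, and
\begin{equation}\label{eq:push}
dp(\tilde\xi_\gamma)=p^*\xi_\gamma.
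\end{equation}

\begin{Lem}\label{algebraic}
For every $k$, the bivector $\Pi$ modulo $\hbar^k$ is algebraic over $B^\circ$.
\end{Lem}

\begin{proof}
Over a small affine Zariski open subset of $B^\circ$, the constructions of $\fP$, $p$, $F$ and \eqref{eq:triv} can be carried out algebraically. The Lie algebra of the universal vector extension is the relative de Rham homology, on which $\varepsilon$ is algebraic. So $\sum\varepsilon^{ij}\tilde\xi_{\gamma_i}\wedge\tilde\xi_{\gamma_j}$ is algebraic, and the lemma follows from \eqref{eq:push}.
\end{proof}

\subsection{Extension over the singular fibers}

Let $\Delta$ be a prime divisor in $B\setminus B^\circ$, and let $o\in\Delta$ be a general point. Take a small polydisc $V$ centered at $o$ with $V^\circ=\{z_1\ne0\}$. By Koll\'ar's theorem \cite[Theorem 2.1]{K1}, the sheaves $R^i\pi_*K_X$ are torsion-free. By (A1), so are the $R^i\pi_*\cO_X$. Hence we may assume that they are free on $V$ and that $\pi$ is flat over $V$. They then commute with base change.

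\begin{Lem}\label{subtorus}
After shrinking $V$, there is a monodromy invariant sublattice $\Gamma'\subset\Gamma$ of rank $2g$ or $2g-2$, fixed elementwise, with the following properties.
\begin{itemize}
\item[(1)] For $\gamma\in\Gamma'$, the field $\xi_\gamma$ extends holomorphically to $\fX_V$.
\item[(2)] The form $\varepsilon$ is nondegenerate on $\Gamma'$. For $\gamma\in\Gamma'$, there is a class $\mu_\gamma\in H^1(X_V,\Z)$ which restricts to $\varepsilon(\gamma,\cdot)$ on the smooth fibers.
\item[(3)] Condition \eqref{eq:free} holds on $V$.
\end{itemize}
\end{Lem}

\begin{proof}
Over the local ring of $\Delta$, take the closure of the generic group of translations in $\mathrm{Aut}(X/B)$. It is a flat commutative group scheme, and it is smooth since we are in characteristic zero. Let $G$ be its identity component, spread out over a neighborhood of $o$. By flatness, its Lie algebra is $\pi_*\Theta_{X/B}$.

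The $g$-dimensional group $G_o$ acts faithfully on the connected projective scheme $X_o$. Let $G_{\rm aff}$ be its largest connected affine subgroup. Let $G_{\rm ant}$ be its largest subgroup without nonconstant regular functions. Then $G_o/G_{\rm aff}$ is an abelian variety, $G_{\rm ant}$ maps onto it, and all finite-dimensional representations of $G_{\rm ant}$ are trivial (see \cite{Br}).

Stabilizers in $G_o$ are affine. Indeed, an anti-affine group which fixes a point acts trivially on all its infinitesimal neighborhoods, and hence on $X_o$. By Borel's theorem, $G_{\rm aff}$ fixes a point of $X_o$. The orbit $A_o$ of this point is an abelian variety isogenous to $G_o/G_{\rm aff}$. By (A3), $\dim A_o\ge g-1$.

Choose $\Gamma'\subset\pi_1(G_{\rm ant})$ mapping isomorphically onto a subgroup of finite index in $\pi_1(G_o/G_{\rm aff})$. The kernel of the exponential map of $G$ is \'etale over $V$, so the elements of $\Gamma'$ extend to sections of this kernel. This embeds $\Gamma'$ in the monodromy invariants of $\Gamma$, and $\bT'=\Gamma'_\R/\Gamma'$ acts on all of $X_V$.

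(1) Let $\cF$ be a $G$-equivariant coherent sheaf on $X$. The fiber of $R^i\pi_*\cF$ at $o$ is a representation of $G_o$, so $\bT'$ acts trivially on it. By averaging and Nakayama's lemma, $\bT'$ acts trivially on $R^i\pi_*\cF$ near $o$. This applies to the three terms other than $\Theta_X$ in the exact sequence
\[
0\to\Theta_{X/B}\to\Theta_X\to\pi^*\Theta_B\to\mathcal Ext^1(\Omega^1_{X/B},\cO_X)\to0 .
\]
The sequence is $\bT'$-equivariant and $\bT'$ is compact. So $\bT'$ acts trivially on $H^1(X_V,\Theta_X)$, and its action lifts to $\fX_V$ by Lemma \ref{lift}. Over $V^\circ$ the lift agrees with the action of $\bT$, by uniqueness.

(2) Let $\mu_\gamma$ be obtained by pulling back $c_1(L)$ under the circle action $S^1\times X_V\to X_V$ of $\gamma$ and integrating over $S^1$. It restricts to $\varepsilon(\gamma,\cdot)$ on the smooth fibers. The number $\mu_\gamma(\gamma')$ can be computed on any orbit of $\bT'$, for instance on $A_o$. Since $L$ is ample on $A_o$, the form $\varepsilon$ is nondegenerate on $\Gamma'$, and the $\mu_\gamma$ span $H^1(A_o,\Q)$.

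(3) By the last statement, $H^1(X_o,\cO)\to H^1(A_o,\cO)$ is onto. So there are $g-1$ classes in $H^1(X_o,\cO)$ with nonzero product. The scheme $X_o$ is Gorenstein with trivial dualizing sheaf. By Serre duality there is one more class such that the product of all $g$ is nonzero. Every nonzero ideal of an exterior algebra contains its top degree, so $\bigwedge^\bullet H^1(X_o,\cO)\to H^\bullet(X_o,\cO)$ is injective. Both sides have dimension $2^g$, and Nakayama's lemma gives \eqref{eq:free}.
\end{proof}

The two remaining generators need not extend. We show that their product does.

\begin{Prop}\label{extend}
The bivector $\Pi$ extends holomorphically to $\fX_V$.
\end{Prop}

\begin{proof}
By Lemma \ref{subtorus} (1) we may assume that $\Gamma'$ has rank $2g-2$. Let $\gamma_1,\dots,\gamma_{2g-2}$ be a basis of $\Gamma'$, and let $a,a'$ be a basis of its orthogonal complement in $\Gamma_\Q$. Then $\Pi$ is the sum of a holomorphic bivector and a constant multiple of $\xi_a\wedge\xi_{a'}$. Since $p$ has local sections, \eqref{eq:push} reduces us to extending $\tilde\xi_a\wedge\tilde\xi_{a'}$ to $\fP$.

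By (A1) and \eqref{eq:acyc}, there is a nowhere vanishing form $\Omega$ of top degree $d+2g$ on $\fP$. Since $H^1(\cO_\fP)=0$, there are multivalued functions $y_j$ on $\fP$ with additive monodromy $\mu_{\gamma_j}$. We define a holomorphic bivector $J$ on all of $\fP$ by
\[
\iota_J\Omega=dF_1\wedge\dots\wedge dF_d\wedge dy_1\wedge\dots\wedge dy_{2g-2}.
\]

We now compute over $V^\circ$, using \eqref{eq:triv}. Every function defined along whole fibers is a function of $F$. In particular $\tilde\xi_\gamma(y_j)$ is constant on the orbits of $\bT$, so it equals the period $\varepsilon(\gamma_j,\gamma)$. Likewise, the contraction of $\Omega$ with the generators of a $\Z$-basis of $\Gamma$ is $\rho(F)\,dF_1\wedge\dots\wedge dF_d$ for some $\rho\in\cO(V^\circ)[[\hbar]]$. The $dy_j$ annihilate $\tilde\xi_a$ and $\tilde\xi_{a'}$, and they pair with the $\tilde\xi_{\gamma_i}$ by a constant invertible matrix. It follows that
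\[
\tilde\xi_a\wedge\tilde\xi_{a'}=\mathrm{const}\cdot\rho(F)\,J .
\]
It remains to show that $\rho$ is holomorphic along $z_1=0$.

Put $V^*=\{z_2\cdots z_d\ne0\}\subset V$, and let $m\in\Z^d$ with $m_1\ge0$. The de Rham complex of $\fP$ resolves the constant sheaf $\C[[\hbar]]$ on $X_V$. So the closed form $F^m\Omega$ defines a class in $H^{d+2g}(X_{V^*},\C[[\hbar]])$. A small torus $\Sigma=\{|z_1|=\dots=|z_d|=\epsilon\}$ bounds in $V^*$. Since $\pi$ is proper, the cycle $\pi^{-1}(\Sigma)$ bounds in $X_{V^*}$. This cycle lies over $V^\circ$, so we can evaluate the class on it by \eqref{eq:triv}. Integrating along the fibers first, we obtain
\[
0=\int_{\pi^{-1}(\Sigma)}F^m\Omega=\pm\int_\Sigma z^m\rho\,dz_1\wedge\dots\wedge dz_d .
\]
Hence all Laurent coefficients of $\rho$ with a negative power of $z_1$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formal}]
By Proposition \ref{extend} and (A2), $\Pi$ is holomorphic outside a subset of codimension $\ge2$ in $X$. Hartogs' theorem, applied to each coefficient, extends it to $\fX$. It is algebraic by Lemma \ref{algebraic}.

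If all local functions on $B$ lift, then the lifts are killed by the $\xi_\gamma$, by \eqref{eq:inv}. So $r=0$ and $\Pi=0$.

Conversely, let $\Pi=0$. By Lemma \ref{rank}, $r=0$, and all functions on some ball $V$ lift to $\fX_V$. Then every function on $\fX_V$ modulo $\hbar^k$ lifts as well. Over an affine open subset of $B$, the obstruction to lifting a function by one more order is a section of $R^1\pi_*\cO_X$. It vanishes on $V$, and this sheaf is torsion-free. So it is zero.
\end{proof}

\section{Nondegeneracy of the Poisson structure}\label{S:nondeg}

\subsection{Algebraization}

Let $\cX$ be an integrable limit, and let $\fX$ be its completion along $X$. We identify $\cX\setminus X$ with $U\times\Gm$, and objects on $U$ with invariant objects on $\cX\setminus X$.

\begin{Prop}\label{global}
\begin{itemize}
\item[(1)] The bivector $\Pi$ comes from a $\Gm$-invariant algebraic Poisson structure on the fibers of $\cX\to T\times\mathbb A^1$. Its restriction to $U$ is preserved by every algebraic vector field on $U$.
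\item[(2)] If $\Pi=0$, then every homogeneous function on $X$ extends to a homogeneous function on $\cX$.
\item[(3)] Locally over $T$, there is a nowhere vanishing homogeneous relative $n$-form $\mathrm{vol}$ on $\cX$.
\end{itemize}
\end{Prop}

\begin{proof}
(1) The group $\Gm$ preserves $\pi$ and $c_1(L)$. By uniqueness of the lifted torus actions, it preserves $\Pi$. So $\Pi$ has weight zero, and it algebraizes by \eqref{eq:alg}. By \eqref{eq:inv}, the $\xi_\gamma$ kill the functions on $T$, so $\Pi$ is tangent to the fibers. If $\delta$ is a vector field on $U$, then $\hbar^k\delta$ is regular on $\cX$ for large $k$. By \eqref{eq:inv} it commutes with the $\xi_\gamma$, so it preserves $\Pi$.

(2) This follows from Theorem \ref{formal} and \eqref{eq:alg}.

(3) The ring $\cO(B)$ is nonnegatively graded, with $\cO(T)$ in degree zero. By (A1) and the graded Nakayama lemma, $K_{X/T}$ has a homogeneous generator locally over $T$. The obstruction to lifting it at order $k$ lies in the weight $-k$ part of $H^1(X,\cO_X)$, which is zero by Lemma \ref{weights}. By \eqref{eq:alg} the generator extends to $\cX$. Its zero locus is closed, invariant and disjoint from the fixed locus, so it is empty.
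\end{proof}

In the rest of this section $T$ is a point. We put $b=\dim B$, so that $n=g+b$. A \textit{Casimir} is a function whose bracket with every function vanishes.

\begin{Thm}\label{nondeg}
Assume that $\Pi$ has no nonconstant rational Casimir on $U$. Then $b\le g$, and $\Pi$ has generic rank $2b$. If $b<g$, then a smooth compactification of $U$ has a nonzero holomorphic $(g-b)$-form.
\end{Thm}

We keep this assumption until the end of the section. It implies $\Pi\ne0$, and hence $b\ge r\ge1$.

\subsection{An algebraic foliation inside the symplectic leaves}

Let $C\subset X$ be the fiber of $\pi$ over the vertex of $B$. It is the set of points of $\cX$ which have a limit as $\lambda\to\infty$. By \cite[Theorem 11.2]{Si} (see also \cite[\S1.2]{HRV}), the quotient
\[
\overline U=(\cX\setminus C)/\Gm=U\sqcup Y,\qquad Y=(X\setminus C)/\Gm,
\]
is a proper variety with finite quotient singularities. The restriction $Y|_Y$ is the pull-back of an ample $\Q$-divisor on $\mathrm{Proj}\,\cO(B)$. So $Y$ is nef.

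The variety $\overline U$ is projective. Indeed, a linearization of $L$ gives a $\Q$-line bundle on $\overline U$. For large $k$, the bundle $L+kY$ is ample on $Y$, and sections of its multiples embed $U$. It is therefore ample by the Nakai--Moishezon criterion.

\begin{Lem}\label{H}
There is a foliation $\cH$ on $U$ with algebraic leaves such that
\begin{itemize}
\item[(1)] $\cH$ is generically contained in the image of $\Pi$, and $\Pi$ maps to zero in $\bigwedge^2(\Theta/\cH)$ at the generic point, and
\item[(2)] along a general fiber $A$ of $\pi$, the saturated extension of $\cH$ to $\cX$ is a subbundle, and its determinant is trivial on $A$.
\end{itemize}
\end{Lem}

\begin{proof}
Outside codimension two, $\Theta_{\overline U}(-\log Y)$ pulls back to $\Theta_{\cX/\mathbb A^1}$. Let $H$ be ample on $\overline U$. The class $\beta=Y^bH^{g-1}$ is a positive multiple of the image of a complete intersection curve in $A$.

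Take a saturated subsheaf of $\Theta_{\overline U}(-\log Y)$ of rank $k$, and let $M$ be the determinant of the corresponding subsheaf on $\cX\setminus C$. The map $M\to\bigwedge^k\Theta$ is nonzero on a general $A$. Since $\bigwedge^k\Theta|_A$ is a successive extension of trivial line bundles, we get a nonzero map $M|_A\to\cO_A$. So the $\beta$-degree is at most zero. If it is zero, then $M|_A\to\cO_A$ is an isomorphism, $M\to\bigwedge^k\Theta$ vanishes nowhere on $A$, and the subsheaf has property (2).

Put $\alpha=(Y+\eta H)^bH^{g-1}$ for a small rational $\eta>0$. The $\beta$-degrees form a discrete set. The degrees of subsheaves with respect to the classes $Y^{b-j}H^{g-1+j}$ are bounded above. So for small $\eta$, every saturated subsheaf of positive $\alpha$-degree has $\beta$-degree zero.

Let $\cF\subset\Theta_{\overline U}(-\log Y)$ be the saturation of the image of $\Pi$. It is involutive. Let $\cH\subset\cF$ be the part of positive slope of the Harder--Narasimhan filtration, so that $\mu_{\alpha,\max}(\cF/\cH)\le0$. The section $\Pi$ of $(\bigwedge^2\cF)^{**}$ vanishes along $Y$, and $Y\cdot\alpha>0$. Hence its image in $(\bigwedge^2(\cF/\cH))^{**}$ is zero. This proves (1) and shows that $\cH\ne0$. So $\cH$ has positive $\alpha$-degree, and (2) holds.

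The bracket $\bigwedge^2\cH\to\cF/\cH$ vanishes by comparison of slopes. The saturation of $\cH$ in $\Theta_{\overline U}$ is thus a foliation with $\mu_{\alpha,\min}>0$. Its leaves are algebraic by Section \ref{SS:CP}.
\end{proof}

Let $K_\cH\subset\C(U)$ be the field of first integrals of $\cH$. Its transcendence degree is $q=n-\rank\cH$. We restrict $\cH$ to $\fX_V$ for a small general ball $V$ as in Lemma \ref{rank}, and we write $\cH_0$ for its reduction. By Lemmas \ref{rank} and \ref{H}, $\cH\subset\cE$.

\begin{Lem}\label{onto}
The vertical part of $\cH_0$ is tangent to the translates of abelian subvarieties $A'\subset A$ of some dimension $a$. Moreover $\cH_0$ projects onto $\cG$. In particular
\[
q=(g-a)+(b-r).
\]
\end{Lem}

\begin{proof}
The bundle $\det\cH_0$ is trivial on the fibers, and hence on $X_V$. So $\cH_0$ is defined by a holomorphic multivector, and it is $\bT$-invariant. After shrinking $V$, its vertical part has constant rank $a$, and both $\cH_0$ and $\Theta_X/\cH_0$ are elementary. The averaging argument, with $u\in H^0(\mathcal Hom(\cH_0,\Theta_X/\cH_0))$, shows that $\cH$ itself is $\bT$-invariant.

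The extension $K_\cH(\hbar)\subset\C(\cX)$ has transcendence degree $n-q$. For the valuation defined by $X$, the extension of residue fields has transcendence degree at most $n-q$. So the residues of $K_\cH(\hbar)$ give $q$ independent rational first integrals of $\cH_0$. Hence the vertical part of $\cH_0$ is a linear foliation with algebraic leaves, and this gives $A'$. There are only countably many sublattices of $\Gamma$, so $\Lambda=H_1(A',\Z)$ is constant on $V$. It has rank $2a$, and $\varepsilon$ is nondegenerate on it.

Let $h\in K_\cH$, and let $s\in\Lambda_\R/\Lambda$ have finite order. Then $s^*h-h\in\bK$ is a first integral of $\cH$. Its leading coefficient is a first integral of $\cH_0$, so it is $s$-invariant. By the averaging argument, $h$ is invariant under $\Lambda_\R/\Lambda$. Since $\cH$ is the annihilator of $K_\cH$, we conclude that $\xi(\Lambda)\subset\cH$.

Put $S=\xi^{-1}(\cH)\subset\Gamma_\bK$. It has dimension $\rank\cH+g-r$, and it contains $\Lambda_\bK$. By Lemma \ref{H} (1), $\varepsilon^{-1}$ maps to zero in $\bigwedge^2(\Gamma_\bK/S)$. So $S^\perp$ is isotropic. It lies in the symplectic space $\Lambda_\bK^\perp$ of dimension $2g-2a$. Hence $\dim S\ge g+a$, that is, $\rank\cH\ge a+r$. On the other hand, $\cH_0$ maps into $\cG$, which has rank $r$, with kernel of rank $a$. So this map is onto.
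\end{proof}

\subsection{Calculation of the rank}

\begin{Lem}\label{count}
We have $r=b$.
\end{Lem}

\begin{proof}
Let $\cM$ be the field of meromorphic functions on $V/\cG$. Substituting the functions $c_i$ of Lemma \ref{rank} embeds $\cM((\hbar))$ in $\bK$. Its elements are Casimirs, and they are first integrals of $\cH$. A differential field is linearly disjoint, over its own constants, from the constants of any differential extension. We apply this to the Hamiltonian derivations of $\C(U)$. By our assumption, $\C(U)$ and $\cM((\hbar))$ are linearly disjoint over $\C$.

Replace $L$ by a very ample power. Take algebraically independent $h_1,\dots,h_q\in K_\cH$, written as $h_i=s_i/s_0$ with $s_i\in H^0(\cX,L)$. The monomials of degree $m$ in $s_0,\dots,s_q$ span a space of dimension $N=\binom{m+q}{q}$ over $\cM((\hbar))$. This field is complete, so the elements without pole at $\hbar=0$ form a lattice of rank $N$. Reducing a basis of the lattice, we get meromorphic sections $u_1,\dots,u_N$ of $L^m$ on $X_V$ which are linearly independent over $\cM$. Their poles lie over a divisor of $V$, and their ratios are first integrals of $\cH_0$.

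The $u_j$ are also independent over the meromorphic functions on $V$. Indeed, take a shortest relation $\sum f_ju_j=0$ with one coefficient equal to $1$. Divide it by $u_1$ and differentiate along $\cH_0$. By minimality and Lemma \ref{onto}, all $f_j$ are constant along $\cG$. So they lie in $\cM$, which is a contradiction.

Hence the $u_j$ restrict to $N$ independent sections of $L^m$ on a general fiber $A$, with $A'$-invariant ratios. A general complete intersection of $a$ members of $|L|$ in $A$ maps onto $A/A'$. So the $u_j$ remain independent on it, and $N=O(m^{g-a})$. Thus $q\le g-a$, and Lemma \ref{onto} gives $b=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nondeg}]
By Lemmas \ref{rank} and \ref{count}, $\Pi$ has rank $2b$, and $k=g-b=\dim W\ge0$. Assume that $k>0$.

The $\xi_\gamma$ now span the tangent space over $\bK$, so their common constants are $\C((\hbar))$. Since they commute, $W$ is stable under their action on coefficients. Hence $W$ is defined over $\C((\hbar))$. Take a basis $w_1,\dots,w_k$ of $W\cap\Gamma_\C[[\hbar]]$. The forms $\theta_{w_i}$ from the proof of Lemma \ref{rank} have no pole in $\hbar$. By \eqref{eq:theta} they are holomorphic and closed, and their reductions have independent periods on $A$. So the reduction of $\theta=\theta_{w_1}\wedge\dots\wedge\theta_{w_k}$ has a nonzero class on $A$.

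The $\theta_{w_i}$ span the annihilator of the image of $\Pi$. Hence the homogeneous algebraic $k$-form $\iota_{\Pi^b}\mathrm{vol}$ is a nonzero multiple of $\theta$. Both forms are $\bT$-invariant, so the ratio lies in $\C((\hbar))$. Divide $\iota_{\Pi^b}\mathrm{vol}$ by the largest possible power of $\hbar$ and restrict it to $X$. We obtain a closed homogeneous $k$-form $\psi$ on $X$ with nonzero cohomology class. Since $\Gm$ acts trivially on $H^k(X,\C)$, the form $\psi$ has weight zero.

Let $Z$ be the fixed component whose attracting set is open in $\cX$. Letting $\lambda\to0$ in $\lambda^*\psi=\psi$, we see that $\psi$ is generically the pull-back of a holomorphic form on the smooth projective variety $Z$. The limit map $U\dashrightarrow Z$ is dominant. So this form pulls back to a nonzero holomorphic $k$-form on a smooth compactification of $U$.
\end{proof}

\section{Hamiltonian description}\label{S:Ham}

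\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Proposition \ref{global} (1). We prove part (2), and we put $b=n-g$.

First, $b\ge1$. Otherwise the general $X_t$ is an abelian variety fixed by $\Gm$. It is dominated by $U_t$ through the limit map, which contradicts rational connectedness.

Second, $\Pi\ne0$. Otherwise, by Proposition \ref{global} (2), the fraction field of $\cO(U)$ has transcendence degree at least $b$ over $\C(T)$. By \eqref{eq:inv} it has transcendence degree at most $n-g$. It is $D$-stable, so it would be a factor.

The field of rational Casimirs of $\Pi$ is $D$-stable and has transcendence degree less than $n$ over $\C(T)$. Since there is no factor, it is algebraic over $\C(T)$. So the geometric generic fiber, and hence a very general fiber $U_t$, has no nonconstant rational Casimir. For such $t$, the variety $\cX_t$ is an integrable limit of $U_t$. Its canonical bivector is the restriction of $\Pi$, by uniqueness of the torus action. A smooth projective rationally connected variety has no holomorphic forms of positive degree. So Theorem \ref{nondeg} gives $b=g$, and $\Pi$ is generically nondegenerate.

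Locally over $T$, the bivector $\Pi$ degenerates along the zeros of the regular function $f=\langle\Pi^g,\mathrm{vol}\rangle$. By \eqref{eq:inv}, $f$ is a Casimir, so its zero locus is a union of fibers. This locus is preserved by the local flows of $D$, and $f$ is not identically zero. So it is empty.

Let $\omega$ be the $2$-form on $U$ which equals $\Pi^{-1}$ on the fibers and has the image of $D$ as its kernel. Then $d\omega$ vanishes on the fibers. For a vector field $v$ on $T$, the field $D(v)$ preserves $\Pi$ and the image of $D$. So $\iota_{D(v)}d\omega=\mathcal L_{D(v)}\omega=0$. Hence $\omega$ is closed.

Finally, take local analytic coordinates $(p_i,q_i,t_k)$ which are Darboux coordinates on the fibers. The closed form $\omega-\sum dp_i\wedge dq_i$ vanishes on the fibers, so locally it equals $-\sum dH_k\wedge dt_k$ for some functions $H_k$. The kernel of $\omega$ is then given by
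\[
\frac{\partial q_i}{\partial t_k}=\frac{\partial H_k}{\partial p_i},\qquad
\frac{\partial p_i}{\partial t_k}=-\frac{\partial H_k}{\partial q_i}.\qedhere
\]
\end{proof}

For one time variable there is also a purely algebraic description.

\begin{Cor}
In the situation of Theorem \ref{main} (2), assume that $\dim T=1$. Then $\omega=d\vartheta$ for a rational $1$-form $\vartheta$ on $U$. Where $\vartheta$ is regular, the solutions of the system are the extremals of the action $\int\vartheta$.
\end{Cor}

\begin{proof}
Let $\cX^\circ\to Z$ be the open attracting set. Its fibers are affine spaces on which $\hbar$ is a linear coordinate. So $U^\circ=U\cap\cX^\circ$ is an affine space bundle over $Z$, and $H^2(U^\circ,\C)=H^2(Z,\C)$.

After shrinking $T$, the morphism $Z\to T$ is smooth and projective with rationally connected fibers. These fibers have $H^1=0$, and their $H^2$ is spanned by divisors. Since $T$ is an affine curve, $H^2(Z,\C)$ is the monodromy invariant part of $H^2(Z_t,\C)$. It is therefore spanned by divisors. So the class of $\omega$ vanishes on an affine open subset of $U$, and $\omega$ has an algebraic primitive there by Grothendieck's comparison theorem. The Euler--Lagrange equation of $\int\vartheta$ says that the curve is tangent to the kernel of $\omega$.
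\end{proof}

\begin{Rem}
Both hypotheses in Theorem \ref{main} (2) are needed. The product of the first Painlev\'e equation with a first order linear equation has order three and rational fibers, and it has a factor. A nonzero translation flow on a simple abelian threefold has order three and no factor.

We do not claim that the Painlev\'e property alone produces an integrable limit. That is a hypothesis of Theorem \ref{main}, and scaling limits whose general fiber is only semi-abelian are not covered.
\end{Rem}

\begin{thebibliography}{HRV}

\bibitem[B+]{B+} B. Bakker, K. DeVleming, S. Filipazzi, R. Laza, J. Li, R. Svaldi, C. Wang, J. Zhao, \textit{Deformations of fibered Calabi--Yau varieties}, arXiv:2604.14024.

\bibitem[BB]{BB} A. Bia\l ynicki-Birula, \textit{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).

\bibitem[Bo]{Bo} P. Boalch, \textit{Symplectic manifolds and isomonodromic deformations}, Adv. Math. 163 (2001).

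\bibitem[BM]{BM} F. Bogomolov, M. McQuillan, \textit{Rational curves on foliated varieties}, in: Foliation theory in algebraic geometry, Springer, 2016.

\bibitem[Br]{Br} M. Brion, \textit{Anti-affine algebraic groups}, J. Algebra 321 (2009).

\bibitem[CP]{CP} F. Campana, M. P\u aun, \textit{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019).

\bibitem[Ch]{Ch} H. Chiba, \textit{Weights, Kovalevskaya exponents and the Painlev\'e property}, preprint, 2020.

\bibitem[DM]{DM} R. Donagi, E. Markman, \textit{Cubics, integrable systems, and Calabi--Yau threefolds}, Israel Math. Conf. Proc. 9 (1996).

\bibitem[GKP]{GKP} D. Greb, S. Kebekus, T. Peternell, \textit{Movable curves and semistable sheaves}, Int. Math. Res. Not. (2016).

\bibitem[HRV]{HRV} T. Hausel, F. Rodriguez-Villegas, \textit{Cohomology of large semiprojective hyperk\"ahler varieties}, Ast\'erisque 370 (2015).

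\bibitem[Hi]{Hi} N. Hitchin, \textit{Deformations of holomorphic Poisson manifolds}, Mosc. Math. J. 12 (2012).

\bibitem[Hu]{Hu} J. Hurtubise, \textit{On the geometry of isomonodromic deformations}, J. Geom. Phys. 58 (2008).

\bibitem[In]{In} M. Inaba, \textit{Moduli of parabolic connections on curves and the Riemann--Hilbert correspondence}, J. Algebraic Geom. 22 (2013).

\bibitem[IIS]{IIS} M. Inaba, K. Iwasaki, M.-H. Saito, \textit{Moduli of stable parabolic connections, Riemann--Hilbert correspondence and geometry of Painlev\'e equation of type VI, I}, Publ. RIMS 42 (2006).

\bibitem[Iw]{Iw} K. Iwasaki, \textit{Fuchsian moduli on a Riemann surface: its Poisson structure and Poincar\'e--Lefschetz duality}, Pacific J. Math. 155 (1992).

\bibitem[Ki]{Ki} Y.-J. Kim, \textit{Kodaira-type classification of singular fibers of some minimal abelian fibrations}, arXiv:2603.02347.

\bibitem[K1]{K1} J. Koll\'ar, \textit{Higher direct images of dualizing sheaves I}, Ann. of Math. 123 (1986).

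\bibitem[K2]{K2} J. Koll\'ar, \textit{Deformations of elliptic Calabi--Yau manifolds}, in: Recent advances in algebraic geometry, Cambridge Univ. Press, 2015.

\bibitem[Ko]{Ko} A. Komyo, \textit{Hamiltonian structures of isomonodromic deformations on moduli spaces of parabolic connections}, J. Math. Soc. Japan 74 (2022).

\bibitem[Kr]{Kr} I. Krichever, \textit{Isomonodromy equations on algebraic curves, canonical transformations and Whitham equations}, Mosc. Math. J. 2 (2002).

\bibitem[MM]{MM} B. Mazur, W. Messing, \textit{Universal extensions and one dimensional crystalline cohomology}, Lecture Notes in Math. 370, Springer, 1974.

\bibitem[Ng]{Ng} B. C. Ng\^o, \textit{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010).

\bibitem[Ok]{Ok} K. Okamoto, \textit{Sur les feuilletages associ\'es aux \'equations du second ordre \`a points critiques fixes de P. Painlev\'e}, Japan. J. Math. 5 (1979).

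\bibitem[STT]{STT} M.-H. Saito, T. Takebe, H. Terajima, \textit{Deformation of Okamoto--Painlev\'e pairs and Painlev\'e equations}, J. Algebraic Geom. 11 (2002).

\bibitem[Si]{Si} C. Simpson, \textit{The Hodge filtration on nonabelian cohomology}, Proc. Sympos. Pure Math. 62, Part 2 (1997).

\bibitem[Te]{Te} C. Teleman, \textit{The quantization conjecture revisited}, Ann. of Math. 152 (2000).

\bibitem[Zu]{Zu} N. T. Zung, \textit{A conceptual approach to the problem of action-angle variables}, arXiv:1706.08859.

\end{thebibliography}

\end{document}
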